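\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\calN}{\mathcal{N}}
\newcommand*{\calO}{\mathcal{O}}
\newcommand*{\calU}{\mathcal{U}}
\newcommand*{\join}{\mathcal{J}}
\newcommand*{\Gibbs}{\mathscr{G}}
\newcommand*{\A}{\mathtt{A}}
\newcommand*{\B}{\mathtt{B}}
\newcommand*{\tC}{\mathtt{C}}
\newcommand*{\ta}{\mathtt{a}}
\newcommand*{\tb}{\mathtt{b}}
\newcommand*{\x}{\mathbf{x}}
\newcommand*{\y}{\mathbf{y}}
\newcommand*{\z}{\mathbf{z}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\shent}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\osc}{osc}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
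\renewcommand{\themainthm}{\Alph{mainthm}}

\title{A short proof of metastability and of the Gibbs property of maximal-entropy joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shriver proved that good models for a nearest-neighbor Gibbs measure on a finitely-generated group are metastable under Glauber dynamics, and deduced that a maximal-entropy joining of two such measures is Gibbs. We give short, self-contained proofs of both theorems. The first reduces to a scalar inequality which telescopes, and the second to the entropy gained by resampling one spin. Neither infinite-volume dynamics nor free energy is used, and the assumption that the finite graphs approximate the group turns out to be unnecessary.
\end{abstract}

\section{Introduction, main results}

Fix a countably infinite group $\Gamma$, generated by $s_1,\dots,s_r$, and a finite alphabet $\A$. The shift on $\A^\Gamma$ is $(\beta\y)(\gamma)=\y(\gamma\beta)$. We give $\Prob(\A^\Gamma)$ the weak topology, which is compact and metrizable, and write $\nu g$ for $\int g\,d\nu$.

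Suppose $V$ is finite and $\sigma\in\Hom(\Gamma,\Sym(V))$. A \emph{microstate} $\x\in\A^V$ has \emph{pullback names} and a shift-invariant \emph{empirical distribution}
\[
\Pi_v\x=\big(\x(\sigma^\gamma v)\big)_{\gamma\in\Gamma},
\qquad
P^\sigma_\x=\frac1{\abs V}\sum_{v\in V}\delta_{\Pi_v\x}.
\]
Put $\Omega(\sigma,\calO)=\{\x : P^\sigma_\x\in\calO\}$. When $\calO$ is a small neighborhood of $\mu$, these microstates are the \emph{good models} for $\mu$.

A nearest-neighbor interaction $\Phi$ determines a set $\Gibbs^\Gamma(\Phi)$ of shift-invariant Gibbs measures, and a Glauber dynamics $(\x_s)_{s\ge0}$ on each $\A^V$; see Section~\ref{sec:def}. The first theorem says that good models for a Gibbs measure survive this dynamics for any fixed time.

\begin{mainthm}\label{thm:A}
Let $\mu\in\Gibbs^\Gamma(\Phi)$, let $\calU_1$ be a neighborhood of $\mu$, and let $t,\varepsilon>0$. Then $\mu$ has a neighborhood $\calU_0$ such that, for every finite $V$, every $\sigma\in\Hom(\Gamma,\Sym(V))$ and every $\x_0\in\Omega(\sigma,\calU_0)$,
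\[
\mathbb P\big(\x_s\in\Omega(\sigma,\calU_1)\text{ for all }s\in[0,t]\big)\ge1-\varepsilon .
\]
\end{mainthm}

Now let $\Sigma=(\sigma_n)$ be any sequence of random homomorphisms $\Gamma\to\Sym(V_n)$ with $\abs{V_n}\to\infty$. For open sets $\calO$ and measures $\mu$, define
\[
\h_\Sigma(\calO)=\limsup_{n\to\infty}\frac1{\abs{V_n}}\log\EE\abs{\Omega(\sigma_n,\calO)},
\qquad
\h_\Sigma(\mu)=\inf_{\calO\ni\mu}\h_\Sigma(\calO).
\]
This includes sofic entropy along homomorphisms \cite{Bow10a} and the $\mathrm f$-invariant \cite{Bow10b}. The second theorem concerns the compact set $\join(\mu_\A,\mu_\B)$ of \emph{joinings}, that is, shift-invariant measures on $(\A\times\B)^\Gamma$ with marginals $\mu_\A$ and $\mu_\B$. The interaction $\Phi^\A\oplus\Phi^\B$ on $\A\times\B$ is obtained by adding the interactions of the two coordinates.

\begin{mainthm}\label{thm:B}
Let $\mu_\A\in\Gibbs^\Gamma(\Phi^\A)$ and $\mu_\B\in\Gibbs^\Gamma(\Phi^\B)$. If $\lambda$ maximizes $\h_\Sigma$ over $\join(\mu_\A,\mu_\B)$ and $\h_\Sigma(\lambda)>-\infty$, then $\lambda\in\Gibbs^\Gamma(\Phi^\A\oplus\Phi^\B)$.
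\end{mainthm}

These are the first two main theorems of Shriver \cite{Shr21}, each with one hypothesis removed. In the original Theorem~\ref{thm:A} the graph of $\sigma$ must be locally close to the Cayley graph. In the original Theorem~\ref{thm:B}, $\Sigma$ must be a random sofic approximation, which forces $\abs{V_n}\to\infty$ because $\Gamma$ is infinite. Shriver also explains how to read the conclusion of Theorem~\ref{thm:B} as relative independence over the tail $\sigma$-algebra. We do not revisit the third theorem of \cite{Shr21}, on Ising self-joinings, which has a separate proof.

The proof of metastability in \cite{Shr21} starts from a comparison between finite- and infinite-volume dynamics established in \cite{Shr22}. It uses the fact that Gibbs measures form a face of the invariant measures to keep the process near that face, and then controls motion along the face by a martingale in discretized time. Another route is through the general hydrodynamic limit of Ganguly and Ramanan \cite{GR22}, whose proof constructs the infinite system, localizes it by percolation, and establishes decay of correlations.

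We keep only the martingale. Let $b_m$ be the largest limiting deviation, discounted in time, of a $[0,1]$-valued observable of $m$ spins. Resampling one spin involves at most $2r$ others, and Dynkin's formula turns this into
\[
\frac{b_m}{m}\le\frac{b_{m+2r}}{m+2r}.
\]
Since $b_m\le1$ for all $m$, every $b_m$ vanishes. Exploiting the linear growth of a hierarchy of local observables is a classical device. It is the reason a linear birth process does not explode; compare the dual processes in \cite[Chapter III]{Lig85}.

For Theorem~\ref{thm:B} we follow the outline of \cite{Shr21}: evolve a uniformly random good model, show that its entropy grows, and finish with Fano's inequality and compactness. There the growth comes from a free energy estimate of \cite{Shr22}, which develops the method of Holley \cite{Hol71}, together with a comparison of energies. Here it comes from the chain rule. The conditional entropy of one spin given the rest, which appears in that step, is the erasure entropy of \cite{VW08}; see \cite{vEV10} for its relation to Gibbs measures. The sofic Lanford--Ruelle theorem of Barbieri and Meyerovitch \cite{BM21} is a related result in which no marginals are prescribed.

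\subsection{Overview}
Section~\ref{sec:def} fixes notation and proves two elementary lemmas. Theorem~\ref{thm:A} is proved in Section~\ref{sec:meta} and Theorem~\ref{thm:B} in Section~\ref{sec:join}. The only outside tools are Dynkin's martingale for a finite Markov chain, Doob's $L^2$ inequality, and the basic properties of Shannon entropy $\shent$.

\section{Definitions}\label{sec:def}

\subsection{Interaction, Glauber dynamics and Gibbs measures}

Let $S=\{s_1^{\pm1},\dots,s_r^{\pm1}\}$. A \emph{nearest-neighbor interaction} $\Phi=(J,h)$ consists of a symmetric function $J\colon\A^2\to\RR$ and a function $h\colon\A\to\RR$. The following definitions apply both to an action $\sigma$ on a finite set $V$ and to $V=\Gamma$ with left multiplication. Write $\x^{v\to\ta}$ for $\x$ with the spin at $v$ replaced by $\ta$, and set
\begin{gather*}
\Phi_v(\x)=h(\x(v))+\sum_{s\in S}J\big(\x(v),\x(\sigma^sv)\big),
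\qquad
c_v(\x,\ta)=\frac{e^{-\Phi_v(\x^{v\to\ta})}}{\sum_{\tb}e^{-\Phi_v(\x^{v\to\tb})}},\\
K_vf(\x)=\sum_{\ta}c_v(\x,\ta)f(\x^{v\to\ta}).
\end{gather*}
The probability vector $c_v(\x,\cdot)$ is strictly positive and depends only on the spins at neighbors of $v$ other than $v$ itself. The Markov kernel $K_v$ resamples the spin at $v$ from this vector.

For finite $V$, the \emph{Glauber dynamics} applies each $K_v$ at rate one, so its generator is
\[
L=\sum_{v\in V}(K_v-I).
\]
A measure $\mu$ on $\A^\Gamma$ is \emph{Gibbs} if $\mu K_\gamma=\mu$ for all $\gamma\in\Gamma$. Equivalently, $c_\gamma(\y,\cdot)$ is the conditional law of $\y(\gamma)$ given the other spins.

\subsection{Local functions and good models}

A finite nonempty set $F\subset\Gamma$ is a \emph{window} for $g\colon\A^\Gamma\to\RR$ if $g(\y)$ depends only on $\y|_F$. Any finite set containing a window is again a window, and a function which has one is \emph{local}. We write $\osc g=\max g-\min g$ and, when $\sigma$ is understood,
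\[
\bar g(\x)=P^\sigma_\x g=\frac1{\abs V}\sum_{v\in V} g(\Pi_v\x).
\]
Call $v\in V$ \emph{$F$-regular} if $\gamma\mapsto\sigma^\gamma v$ is injective on $F\cup SF$, and let $\rho_F(\sigma)$ be the proportion of vertices which are not. If $v$ is $F$-regular, $\gamma\in F$ and $w=\sigma^\gamma v$, then $\Pi_v(\x^{w\to\ta})$ and $(\Pi_v\x)^{\gamma\to\ta}$ agree on $F\cup SF$. Hence, for any $g$ with window $F$,
\begin{equation}\label{eq:regular}
c_w(\x,\cdot)=c_\gamma(\Pi_v\x,\cdot)
\quad\text{and}\quad
K_w(g\circ\Pi_v)=(K_\gamma g)\circ\Pi_v .
\end{equation}

\begin{lemma}\label{lem:local}
Let $g$ have a window $F$ of size $m$.
\begin{enumerate}
\item[(a)] Changing one spin changes $\bar g$ by at most $m\osc g/\abs V$. In particular $\abs{L\bar g}\le m\osc g$.
\item[(b)] $\abs[\big]{L\bar g-\sum_{\gamma\in F}\big(\overline{K_\gamma g}-\bar g\big)}\le2m\,\rho_F(\sigma)\osc g$.
\end{enumerate}
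\end{lemma}

\begin{proof}
A given site lies in $\{\sigma^\gamma v:\gamma\in F\}$ for at most $m$ vertices $v$, which gives (a). For (b), average over $v$ the difference
\[
L(g\circ\Pi_v)-\sum_{\gamma\in F}(K_\gamma g-g)\circ\Pi_v .
\]
It vanishes for $F$-regular $v$ by \eqref{eq:regular}, and is at most $2m\osc g$ in absolute value for every $v$.
\end{proof}

The next lemma is an instance of the familiar fact that only an almost free action can model a free one. It is why we need no hypothesis on $\sigma$.

\begin{lemma}\label{lem:free}
Suppose that $\abs\A\ge2$, that $\mu$ is Gibbs, and that $\x^n\in\A^{V_n}$ satisfy $P^{\sigma_n}_{\x^n}\to\mu$. Then $\rho_F(\sigma_n)\to0$ for every finite $F$, and $\abs{V_n}\to\infty$.
\end{lemma}

\begin{proof}
Let $\theta<1$ be the largest value of $c_\gamma(\y,\ta)$. Given $\beta\ne e$ and $k\ge1$, choose $k$ disjoint pairs $\{\gamma_i,\gamma_i\beta\}$ in $\Gamma$, and consider the clopen set
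\[
E=\{\y:\y(\gamma_i)=\y(\gamma_i\beta)\text{ for all }i\le k\}.
\]
Applying the Gibbs property at each $\gamma_i$ in turn gives $\mu(E)\le\theta^k$. If $\sigma_n^\beta v=v$ then $\Pi_v\x^n\in E$, so the proportion of such $v$ is at most $\theta^k+o(1)$. As $k$ is arbitrary, this proportion tends to $0$. A union bound over $\beta=\gamma^{-1}\gamma'$, for distinct $\gamma,\gamma'\in F\cup SF$, gives $\rho_F(\sigma_n)\to0$. Finally, an $F$-regular vertex can exist only if $\abs{V_n}\ge\abs F$, and $F$ can be arbitrarily large.
\end{proof}

\section{Metastability}\label{sec:meta}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $\abs\A\ge2$, since otherwise there is only one measure. Take any sequence of homomorphisms $\sigma_n$ and initial microstates whose empirical distributions converge to $\mu$. We drop the index $n$ from $\sigma$, $V$ and $\x_s$. For a local function $g$ with values in $[0,1]$, put
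\[
\widehat g=\bar g-\mu g,
\qquad
b(g)=\limsup_{n\to\infty}\ \EE\sup_{0\le s\le t}e^{-2rs}\abs{\widehat g(\x_s)} .
\]
It is enough to show that $b(g)$ is always $0$. Indeed, $\calU_1$ contains a neighborhood of $\mu$ defined by finitely many such $g$, so by Markov's inequality the probability of leaving $\Omega(\sigma,\calU_1)$ by time $t$ then tends to $0$ along every such sequence. If the theorem failed, letting $\calU_0$ shrink to $\mu$ would produce a sequence along which it does not.

Let $b_m\in[0,1]$ be the supremum of $b(g)$ over those $g$ which have a window of size $m$. Fix one such $g$, with window $F$. Because $\mu$ is Gibbs, $\mu K_\gamma g=\mu g$, so Lemma~\ref{lem:local}(b) says that
\begin{equation}\label{eq:drift}
\abs[\Big]{(L+m)\widehat g-\sum_{\gamma\in F}\widehat{K_\gamma g}}\le2m\,\rho_F(\sigma).
\end{equation}
Consider Dynkin's martingale
\[
M_s=e^{ms}\,\widehat g(\x_s)-\widehat g(\x_0)-\int_0^se^{mu}\,(L+m)\widehat g(\x_u)\,du ,
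\qquad 0\le s\le t.
\]
Its quadratic variation is the sum of its squared jumps. These occur at rate at most $\abs V$ and, by Lemma~\ref{lem:local}(a), have size at most $me^{mt}/\abs V$. So Doob's inequality gives
\[
\EE\sup_{s\le t}M_s^2\le4tm^2e^{2mt}/\abs V .
\]
Solving the definition of $M_s$ for $\widehat g(\x_s)$ and using \eqref{eq:drift}, we get
\[
\abs{\widehat g(\x_s)}\le\sum_{\gamma\in F}\int_0^se^{-m(s-u)}\abs[\big]{\widehat{K_\gamma g}(\x_u)}\,du+R
\qquad(0\le s\le t),
\]
where $R=\abs{\widehat g(\x_0)}+\sup_{s\le t}\abs{M_s}+2\rho_F(\sigma)$. By Lemma~\ref{lem:free}, $\EE R\to0$.

Multiply by $e^{-2rs}$. Since $e^{-2rs}e^{-m(s-u)}=e^{-(m+2r)(s-u)}e^{-2ru}$, it follows that
\[
\sup_{s\le t}e^{-2rs}\abs{\widehat g(\x_s)}
\le\frac1{m+2r}\sum_{\gamma\in F}\ \sup_{u\le t}e^{-2ru}\abs[\big]{\widehat{K_\gamma g}(\x_u)}+R .
\]
Each $K_\gamma g$ takes values in $[0,1]$ and has the window $F\cup S\gamma$, of size at most $m+2r$. Taking expectations, then the upper limit in $n$, then the supremum over $g$, we obtain $b_m\le\frac m{m+2r}\,b_{m+2r}$. Therefore, for every $k$,
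\[
\frac{b_m}m\le\frac{b_{m+2r}}{m+2r}\le\dots\le\frac{b_{m+2rk}}{m+2rk}\le\frac1{m+2rk},
\]
and so $b_m=0$.
\end{proof}

\section{Maximal entropy joinings}\label{sec:join}

Write $\tC=\A\times\B$ and $\join=\join(\mu_\A,\mu_\B)$. The sum $\Phi=\Phi^\A\oplus\Phi^\B$ is the interaction on $\tC$ given by
\[
J\big((\ta,\tb),(\ta',\tb')\big)=J^\A(\ta,\ta')+J^\B(\tb,\tb'),
\qquad
h(\ta,\tb)=h^\A(\ta)+h^\B(\tb).
\]
In this section $c_v$, $K_v$, $L$ and the word ``Gibbs'' refer to $\Phi$ unless a single coordinate is specified. The rates factor as
\begin{equation}\label{eq:product}
c_v\big(\x,(\ta,\tb)\big)=c^\A_v(\x_\A,\ta)\,c^\B_v(\x_\B,\tb).
\end{equation}
In particular, each coordinate of the Glauber dynamics for $\Phi$ follows its own Glauber dynamics.

We first show that if a joining is not Gibbs, then its spin at $e$ can be predicted better than a resampled spin can.

\begin{lemma}\label{lem:witness}
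Suppose $\lambda\in\join$ is not Gibbs. There are a finite set $F\supset S\cup\{e\}$ and strictly positive probability vectors $q(\y,\cdot)$ on $\tC$, depending only on $\y|_{F\setminus\{e\}}$, such that the function
\[
\varphi(\y)=\shent\big(c_e(\y,\cdot)\big)+\log q\big(\y,\y(e)\big)
\]
satisfies $\lambda\varphi>0$.
\end{lemma}

\begin{proof}
For finite $F\supset S\cup\{e\}$, let $p(\y,\cdot)$ be the conditional law under $\lambda$ of $\y(e)$ given $\y|_{F\setminus\{e\}}$, chosen arbitrarily on null patterns. If $p=c_e$ almost everywhere for all $F$, then $\lambda K_e g=\lambda g$ for all local $g$, and $\lambda$ is Gibbs by shift-invariance. So we may fix an $F$ for which this fails. Put $q=(p+c_e)/2\ge\sqrt{p\,c_e}$.

Let $f(\y)=-\log c_e(\y,\y(e))$, so that $K_ef(\y)=\shent(c_e(\y,\cdot))$. By \eqref{eq:product}, $f$ is a function of $\y_\A$ plus a function of $\y_\B$. Both marginals of $\lambda$ are Gibbs, so $\lambda K_ef=\lambda f$. Hence
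\[
\lambda\varphi=\int\log\frac{q(\y,\y(e))}{c_e(\y,\y(e))}\,\lambda(d\y)
\ge\frac12\int\log\frac{p(\y,\y(e))}{c_e(\y,\y(e))}\,\lambda(d\y).
\]
The last integral is the mean relative entropy of $p(\y,\cdot)$ with respect to $c_e(\y,\cdot)$, which is positive by the choice of $F$.
\end{proof}

Next we turn this into a comparison between numbers of good models. It is important that the exponent below does not depend on $\calN$.

\begin{prop}\label{prop:count}
Suppose $\lambda\in\join$ is not Gibbs. There is $\kappa>0$ such that, for each open set $\calN\supset\join$, some open neighborhood $\calO$ of $\lambda$ satisfies
\[
\abs{\Omega(\sigma,\calN)}\ge e^{\kappa\abs V}\,\abs{\Omega(\sigma,\calO)}
\]
for all finite $V$ and all $\sigma\in\Hom(\Gamma,\Sym(V))$.
\end{prop}

\begin{proof}
Take $F$, $q$ and $\varphi$ from Lemma~\ref{lem:witness}; note that $F$ is a window for $\varphi$. Fix $D>\abs F\osc\varphi$ and set
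\[
\eta=\lambda\varphi,\qquad t=\eta/D,\qquad\kappa=\eta^2/(4D).
\]
Suppose the claim fails for some $\calN$. Then there are neighborhoods $\calO_n$ shrinking to $\lambda$ and homomorphisms $\sigma_n$ which violate the inequality; in particular $\Omega(\sigma_n,\calO_n)\ne\varnothing$. Since $\lambda$ is not Gibbs, one of $\A,\B$ has at least two letters, and Lemma~\ref{lem:free} for that coordinate gives $\rho_F(\sigma_n)\to0$ and $\abs{V_n}\to\infty$. We again drop the index $n$. Let $\zeta_0$ be uniform on $\Omega(\sigma,\calO)$, and let $\zeta_s$ be its evolution under the Glauber dynamics.

\medskip\noindent
\emph{The entropy grows.} For any $\zeta\in\Prob(\tC^V)$, the measures $\zeta K_v$ and $\zeta$ have the same marginal on $V\setminus\{v\}$. So the chain rule gives
\[
\shent(\zeta K_v)-\shent(\zeta)
=\int\shent\big(c_v(\x,\cdot)\big)\,\zeta(d\x)-\shent_\zeta\big(\x(v)\bigm|\x|_{V\setminus\{v\}}\big).
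\]
This is always at least $-\log\abs\tC$. If $v$ is $F$-regular then $q(\Pi_v\x,\cdot)$ does not depend on $\x(v)$, so the conditional entropy is at most the cross-entropy $-\int\log q(\Pi_v\x,\x(v))\,\zeta(d\x)$. Together with \eqref{eq:regular}, this shows that for such $v$
\[
\shent(\zeta K_v)-\shent(\zeta)\ge\int\varphi(\Pi_v\x)\,\zeta(d\x).
\]

For $s>0$ the measure $\zeta_s$ has full support, and $\frac d{ds}\zeta_s=\sum_v(\zeta_sK_v-\zeta_s)$. The concave function $\shent$ lies below its tangent plane at $\zeta_s$, so
\[
\frac d{ds}\shent(\zeta_s)
\ge\sum_{v\in V}\big[\shent(\zeta_sK_v)-\shent(\zeta_s)\big]
\ge\abs V\Big(\zeta_s\bar\varphi-\rho_F(\sigma)\big(\log\abs\tC+\max\abs\varphi\big)\Big).
\]
Now $\zeta_0\bar\varphi\to\eta$, and $\abs{\frac d{ds}\zeta_s\bar\varphi}=\abs{\zeta_sL\bar\varphi}\le D$ by Lemma~\ref{lem:local}(a). The right side is therefore at least $\abs V(\eta-Ds-o(1))$, uniformly in $s$. Integrating up to time $t$ gives
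\begin{equation}\label{eq:gain}
\shent(\zeta_t)\ge\log\abs{\Omega(\sigma,\calO)}+(2\kappa-o(1))\abs V .
\end{equation}

\medskip\noindent
\emph{The marginals stay in place.} By compactness, every shift-invariant measure whose marginals are close enough to $\mu_\A$ and $\mu_\B$ belongs to $\calN$. Theorem~\ref{thm:A}, applied to each coordinate, thus gives $\zeta_t(\Omega(\sigma,\calN))\to1$. Conditioning on whether the microstate lies in $\Omega(\sigma,\calN)$, we find
\[
\shent(\zeta_t)\le\log2+\log\abs{\Omega(\sigma,\calN)}+o(1)\,\abs V\log\abs\tC .
\]
Combined with \eqref{eq:gain}, this yields $\abs{\Omega(\sigma,\calN)}\ge e^{\kappa\abs V}\abs{\Omega(\sigma,\calO)}$ for large $n$, contrary to the choice of $\sigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\lambda$ is not Gibbs, and take $\kappa$ from Proposition~\ref{prop:count}. Since $\h_\Sigma(\lambda)$ is finite and maximal, each point of $\join$ has an open neighborhood $\calU$ with $\h_\Sigma(\calU)<\h_\Sigma(\lambda)+\kappa$. Finitely many of these, say $\calU_1,\dots,\calU_k$, cover $\join$. Let $\calN$ be their union, and let $\calO$ be the neighborhood of $\lambda$ supplied by the proposition. Its inequality holds for every homomorphism, so we may take expectations in it. Using $\abs{V_n}\to\infty$ for the equality, we get
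\[
\h_\Sigma(\lambda)+\kappa\le\h_\Sigma(\calO)+\kappa\le\h_\Sigma(\calN)=\max_{i\le k}\h_\Sigma(\calU_i)<\h_\Sigma(\lambda)+\kappa,
\]
a contradiction.
\end{proof}

\end{document}
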